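\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\title[Greatest common divisors in algebraic almost units]{Greatest common divisors for polynomials in algebraic almost units: the optimal exponent and the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

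\begin{document}

\begin{abstract}
We bound the greatest common divisor of two coprime polynomials at algebraic points, of arbitrary degree, that lie within $\delta$ times their height of a subgroup of finite rank of $\mathbb{G}_m^n$. This extends and sharpens a theorem of Xiao on almost $S$-units. The bound has order $\delta^{1/2}$, and we show that it is optimal both in $\delta$ and in the degrees of the polynomials. Thus the linear bound that Vojta's conjecture gives in bounded degree fails in unbounded degree. For small $\delta$ we also describe the exceptional set, by explicit resultants. The main tool is the absolute parametric Subspace Theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Xiao \cite{Xi} has bounded the greatest common divisor of two polynomials at points that are close to being $S$-units. To state his result, let $k$ be a number field and $S$ a finite set of places containing the archimedean ones. For $u\in\Gm^n(k)$ let $h(u)$ be the height of $(1:u_1:\cdots:u_n)$, and put
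$$h_{\bar S}(u)=\sum_{v\notin S}\Big(\log^+\max_i|u_i|_v+\log^+\max_i|u_i^{-1}|_v\Big).$$
The almost $(S,\delta)$-units form the set $\Gm^n(k)_{S,\delta}=\{u: h_{\bar S}(u)\le\delta h(u)\}$. Throughout the paper $n\ge2$, and $f,g\in\Qb[x_1,\dots,x_n]$ are nonconstant coprime polynomials of degrees $d_1,d_2$. We put $d=\max\{d_1,d_2\}$.

\begin{Th}[Xiao \cite{Xi}]\label{xiao}
Suppose that $f,g$ have coefficients in $k$ and do not both vanish at the origin. Given $0<\delta<1$, the inequality
$$\log\gcd(f(u),g(u))<6(d_1+d_2)n^2\delta^{1/2}\sum_{i=1}^nh(u_i)$$
holds for all $u\in\Gm^n(k)_{S,\delta}$ outside a proper Zariski closed set $Z$.
\end{Th}

Vojta's conjecture allows $\delta^{1/2}$ to be replaced by $\delta$, and a proof of that conjecture for points of bounded degree has been announced by OpenAI \cite{OAI}. Our main results concern two questions that the conjecture does not answer: what happens in unbounded degree, and what the set $Z$ is. These results are unconditional. We use the following form of almost unit, which refers to no number field. It is a variant of the truncated cones of Evertse \cite{Ev}.

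\begin{Def}\label{cone}
For a subgroup $\Gamma\subset\Gm^n(\Qb)$ of finite rank and $\delta>0$, let
$$\Gamma_\delta=\{u\in\Gm^n(\Qb): h(u/\gamma)\le\delta h(u)\text{ for some }\gamma\in\Gamma\}.$$
\end{Def}

\begin{Th}\label{main}
Suppose that $f,g$ do not both vanish at the origin, and let $\delta>0$. There is a finite union $Z$ of hypersurfaces of degree at most $d+(2nd_1d_2/\delta)^{1/2}$, depending only on $f,g,\delta$, such that for every $\Gamma$ of finite rank,
$$\log\gcd(f(u),g(u))<4\,(nd_1d_2\,\delta)^{1/2}\,h(u)$$
for all $u\in\Gamma_\delta\setminus Z$ of sufficiently large height.
\end{Th}

If $\Gamma=(\mathcal O_{k,S}^*)^n$, then all but finitely many points of $\Gm^n(k)_{S,\delta}$ lie in $\Gamma_{3\delta/2}$ (Lemma \ref{compare}). So Theorem \ref{xiao} holds with the smaller bound $5(nd_1d_2\delta)^{1/2}h(u)$, and its exceptional set can be taken independent of $k$ and $S$, apart from finitely many points.

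In the setting of Theorem \ref{main} the square root cannot be improved, for any pair of polynomials that meet in the torus.

\begin{Th}\label{optimal}
Let $\Gamma=(2^\Z)^n$ and $0<\delta<1$. In each of the following cases, the points $u\in\Gamma_\delta$ that satisfy the inequality and have height above any given bound are Zariski dense in $\Gm^n$.
\begin{enumerate}[\rm(a)]
\item $f,g$ have a common zero in $\Gm^n(\Qb)$, and
$$\log\gcd(f(u),g(u))\ge\tfrac13\delta^{1/2}h(u).$$
\item $f=x_1^{d_1}-1$, $g=x_2^{d_2}-1$, where $d_1\le d_2$ and $\delta\le d_1/d_2$, and
$$\log\gcd(f(u),g(u))\ge\tfrac13(d_1d_2\,\delta)^{1/2}h(u).$$
\end{enumerate}
\end{Th}

For $\delta>d_1/d_2$ the trivial bound $d_1h(u)+O(1)$ is already better than Theorem \ref{main}. Hence that theorem is optimal in $\delta,d_1,d_2$ simultaneously, up to a factor $12\sqrt n$.

We turn to the exceptional set. Let $A\subset\Z^n$ be the set of exponents of the monomials that occur in $f$ or in $g$. Following Corvaja and Zannier \cite{CZ1}, we measure the cancellation in $f(u)/g(u)$ by
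$$\Delta(u)=h\big((u^a)_{a\in A}\big)-h\big(f(u):g(u)\big),$$
where both heights are projective. If $f,g$ do not both vanish at the origin, then $\log\gcd(f(u),g(u))\le\Delta(u)+O(1)$. The results on $\Delta$ need no hypothesis at the origin.

\begin{Def}\label{res}
For $\lambda\in\Z^n\setminus\{0\}$ write $t^\lambda=(t^{\lambda_1},\dots,t^{\lambda_n})$. Let $\alpha$ and $\beta$ be the least and greatest values of $\langle a,\lambda\rangle$ on $A$. Let $R_\lambda(x)$ be the resultant of $t^{-\alpha}f(t^\lambda x)$ and $t^{-\alpha}g(t^\lambda x)$, both regarded as polynomials in $t$ of formal degree $\beta-\alpha$ (so $R_\lambda=1$ if $\alpha=\beta$). We put $Z_\lambda=\{R_\lambda=0\}\subset\Gm^n$.
\end{Def}

Thus $Z_\lambda$ is the union of the cosets of $t\mapsto t^\lambda$ along which the two polynomials acquire a common root, possibly at $0$ or $\infty$. It is a proper closed set, and $\Delta$ is visibly large on it (Remark \ref{necessary}). The next theorem says that there is no other source of large greatest common divisors.

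\begin{Th}\label{inverse}
There is a constant $C$, depending only on $n$ and $d$, with the following property. Let $\Gamma$ have finite rank, let $0<\delta\le1$, and let $Q$ be a positive integer. Then
$$\Delta(u)\le C\big(Q^{-1/(n-1)}+Q\delta\big)h(u)$$
for all $u\in\Gamma_\delta$ of sufficiently large height that lie on no $Z_\lambda$ with $0<\|\lambda\|_\infty\le Q$.
\end{Th}

Choosing $Q$ of order $\epsilon^{1-n}$ gives the following.

\begin{Cor}\label{invcor}
Suppose that $f,g$ do not both vanish at the origin. There are $c,C>0$, depending only on $n$ and $d$, such that for $0<\epsilon\le1$ and $\delta=c\epsilon^n$, every $u\in\Gamma_\delta$ of sufficiently large height with
$$\log\gcd(f(u),g(u))\ge\epsilon h(u)$$
lies on some $Z_\lambda$ with $\|\lambda\|_\infty\le C\epsilon^{1-n}$.
\end{Cor}

For $n=2$ both exponents are optimal, by Theorem \ref{optimal} and Remark \ref{necessary}. For $n\ge3$ we do not know whether the sets $Z_\lambda$ suffice in the whole range $\delta\le c\epsilon^2$ of Theorem \ref{main}. The lower bounds required of the height in Theorems \ref{main} and \ref{inverse} depend on $\Gamma$ and are not effective.

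\begin{Ex}
For $S$-units the exceptional set is a finite union of torus cosets \cite{Le}. For almost units this is false. Take $f=x_1-1$, $g=x_2+x_3-1$ and $\lambda=(1,1,0)$. Then $Z_\lambda$ is the surface $x_2=(1-x_3)x_1$, which is not a coset. For an integer $c\ge2$ and large $N$, the point $u=(2^N,(1-c)2^N,c)$ is an almost $(\{2,\infty\},\delta)$-unit, and $\gcd(f(u),g(u))=2^N-1$. These points are Zariski dense in $Z_\lambda$.
\end{Ex}

Finally, we determine how the linear bound in bounded degree turns into the square root. The transition occurs at degree about $\delta^{-1/2}$. This is the only statement of the paper that depends on Vojta's conjecture.

\begin{Th}\label{degree}
Let $f,g$ have coefficients in $k$, with $f(0)\ne0$, and assume Conjecture \ref{vojta}.
\begin{enumerate}[\rm(a)]
\item For $\delta,\epsilon>0$ we have $\log\gcd(f(u),g(u))<(d_1\delta+\epsilon)h(u)$ for all $u\in\Gm^n(k)_{S,\delta}$ outside a proper Zariski closed set. The coefficient $d_1$ cannot be lowered in general.
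\item Suppose that $f,g$ have a common zero in $\Gm^n(\Qb)$, and that $\Gamma$ is finitely generated with $(2^\Z)^n\subset\Gamma\subset\Gm^n(k)$. Let $\eta(\delta,r)$ be the infimum of those $\eta$ for which $\log\gcd(f(u),g(u))\le\eta h(u)$ holds for all $u\in\Gamma_\delta$ with $[k(u):k]\le r$, outside some proper Zariski closed set. Then
$$\eta(\delta,r)\asymp\min\{r\delta,\ \delta^{1/2}\}$$
for $0<\delta<1$ and all sufficiently large $r$. The implied constants and the lower bound for $r$ depend only on $f$ and $g$.
\end{enumerate}
\end{Th}

\subsection{Background}
The subject began with the following application of the Subspace Theorem.

\begin{Th}[Bugeaud, Corvaja, Zannier \cite{BCZ}]
If $a,b\ge2$ are multiplicatively independent integers, then $\log\gcd(a^m-1,b^m-1)=o(m)$ as $m\to\infty$.
\end{Th}

Corvaja and Zannier \cite{CZ} and Hern\'andez and Luca \cite{HL} replaced the two powers by $S$-units. Corvaja and Zannier \cite{CZ1} then treated coprime polynomials in two variables. For $\gcd(u_1-1,u_2-1)$ they showed that the exceptional curves are subgroups $u_1^q=u_2^p$ with $|p|,|q|\ll1/\epsilon$. These are the sets $Z_\lambda$ for that pair, so Corollary \ref{invcor} extends their description. Levin settled the case of $n$ variables.

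\begin{Th}[Levin \cite{Le}]
Suppose that $f,g$ do not both vanish at the origin. Let $\Gamma$ be finitely generated and $\epsilon>0$. Then $\log\gcd(f(u),g(u))<\epsilon\max_ih(u_i)$ for $u\in\Gamma$ outside finitely many translates of proper algebraic subgroups.
\end{Th}

Wang and Yasufuku \cite{WY} extended this to other varieties, and Grieve and Wang \cite{GW} to moving targets. Numbers close to $S$-units were studied by Luca \cite{Lu} before Theorem \ref{xiao}. Recently Noubissie \cite{No} has bounded the number and the degrees of the exceptional hypersurfaces in Xiao's theorem; his bound for their number depends on $k$ and $S$.

Silverman \cite{Si} explained these inequalities by Vojta's conjecture for blowups, and Xiao deduced a bound linear in $\delta$ from Silverman's inequality, under a transversality assumption. Theorem \ref{degree}(a) follows the same route and only adds the best coefficient.

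Our proof of Theorem \ref{main} applies the Subspace Theorem to the polynomials of bounded degree in the ideal $(f,g)$, as in \cite{CZ1,Le,Xi}. We choose the weights so that all places are treated at once, which is what permits unbounded degree. For Theorem \ref{inverse} we work on the Zariski closure of a sequence of exceptions, with constants independent of that variety. The polytopes used there are the state polytopes of Bayer and Morrison \cite{BM}. Their widths are computed by intersection numbers, as in Mumford \cite{Mu}; the use of such weights with the Subspace Theorem is due to Evertse and Ferretti \cite{EF02}.

Section 2 contains preliminaries. Theorems \ref{main} and \ref{optimal} are proved in Section 3, Theorem \ref{inverse} in Section 4, and Theorem \ref{degree} in Section 5.

\section{Preliminaries}

\subsection{Absolute values and heights}
The places of a number field $k$ form the set $M_k$. They are normalized by $|x|_v=|x|_p^{[k_v:\Q_p]/[k:\Q]}$ for $x\in\Q$ and $v\mid p$, where $p\le\infty$. If $E/k$ is finite and $w\mid v$, put $[w:v]=[E_w:k_v]/[E:k]$. Then $|x|_w=|x|_v^{[w:v]}$ on $k$, and $\sum_{w\mid v}[w:v]=1$.

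We write $\|\cdot\|$ for the Euclidean norm. For a nonempty compact set $P\subset\R^n$ and $\ell\in\R^n$ put
$$\sigma_P(\ell)=\max_{a\in P}\langle a,\ell\rangle,\qquad \wdt_P(\ell)=\sigma_P(\ell)+\sigma_P(-\ell).$$
Let $M_r$ be the set of $a\in\Z_{\ge0}^n$ with $a_1+\dots+a_n\le r$; it is empty for $r<0$. We abbreviate $\sigma=\sigma_{M_1}$. Thus $\sigma\ge0$ and $\sigma_{M_r}=r\sigma$ for $r\ge0$.

For $u\in\Gm^n(k)$ let $\ell_v(u)=(\log|u_1|_v,\dots,\log|u_n|_v)$ and $h_P(u)=\sum_v\sigma_P(\ell_v(u))$. Then $h=h_{M_1}$, and $h_A(u)$ is the projective height of $(u^a)_{a\in A}$. The product formula reads $\sum_v\ell_v(u)=0$, and it gives
\begin{equation}\label{basic}
h_P(uu')\le h_P(u)+h_P(u'),\quad h(u^{-1})\le nh(u),\quad \sum_v\|\ell_v(u)\|\le2nh(u).
\end{equation}
The same definitions and inequalities apply in any field with a product formula.

\subsection{Generalized greatest common divisors}
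For $a,b\in k$, not both zero, put
$$\log\gcd(a,b)=-\sum_{v\in M_k}\log^-\max\{|a|_v,|b|_v\}=h(1:a:b)-h(a:b),$$
where $\log^-=\min\{0,\log\}$. This does not depend on $k$, and it is at most $h(a)$ if $a\ne0$. We give it the value $+\infty$ when $a=b=0$. If $0\in A$, then $h(1:f(u):g(u))\le h_A(u)+O(1)$, which gives the comparison with $\Delta$ stated above.

\subsection{Almost units and groups of finite rank}

\begin{Lemma}\label{compare}
For $u\in\Gm^n(k)$ there is $\gamma\in(\mathcal O_{k,S}^*)^n$ with $h(u/\gamma)\le h_{\bar S}(u)+O(1)$.
\end{Lemma}

\begin{proof}
Fix $v_0\in S$. By the $S$-unit theorem we can choose $\gamma$ so that $z=u/\gamma$ has $\ell_v(z)=O(1)$ for all $v\in S\setminus\{v_0\}$. For $v\notin S$ we have $\ell_v(z)=\ell_v(u)$. Hence $\ell_{v_0}(z)=\sum_{v\notin S}\ell_v(u^{-1})+O(1)$, and the claim follows because $\sigma$ is subadditive.
\end{proof}

If $\Gamma$ has finite rank, there are $k$ and $S$ such that every element of $\Gamma$ has a power in $(\mathcal O_{k,S}^*)^n$. We are free to enlarge $k$. We shall work with sequences of points, omitting the index.

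\begin{Lemma}\label{limit}
Every sequence of points $u\in\Gamma_\delta$ with $\tau=h(u)\to\infty$ has a subsequence with the following property. There are vectors $\omega_v\in\R^n$ $(v\in M_k)$, zero for $v\notin S$, such that
$$\sum_v\omega_v=0,\qquad\sum_v\sigma(\omega_v)\le1+n\delta,\qquad\sum_w\sigma(\zeta_w)\le(\delta+o(1))\tau .$$
Here $w$ runs over the places of a number field containing $k(u)$, and for $w\mid v$ we put $\omega_w=[w:v]\omega_v$ and $\zeta_w=\ell_w(u)-\tau\omega_w$.
\end{Lemma}

\begin{proof}
Write $u=\gamma z$ with $\gamma\in\Gamma$ and $h(z)\le\delta\tau$. Then $h(\gamma)\le(1+n\delta)\tau$. If $\gamma^m\in(\mathcal O_{k,S}^*)^n$, put $\ell_v(\gamma)=\ell_v(\gamma^m)/m$, so that $\ell_w(\gamma)=[w:v]\ell_v(\gamma)$. By \eqref{basic} the vectors $\ell_v(\gamma)/\tau$ are bounded, and along a subsequence they converge to vectors $\omega_v$. These have the first two properties. The third follows from $\zeta_w=\ell_w(z)+[w:v](\ell_v(\gamma)-\tau\omega_v)$ and the finiteness of $S$.
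\end{proof}

\subsection{The absolute Subspace Theorem}
We use the following theorem of Evertse and Ferretti, which refines work of Faltings and W\"ustholz \cite{FW} and of Evertse and Schlickewei \cite{ES}.

\begin{Th}[{\cite[Theorem 2.3]{EF}}]\label{subspace}
Let $N\ge2$, and let $\mathcal L$ be a finite set of linear forms in $N$ variables over $k$. For each $v\in M_k$ let $L_{1v},\dots,L_{Nv}\in\mathcal L$ be linearly independent, and let $c_{1v},\dots,c_{Nv}$ be real numbers, all zero for almost all $v$. For $w\mid v$ put $L_{iw}=L_{iv}$ and $c_{iw}=[w:v]c_{iv}$. Then there is a proper subspace $T\subset\Qb^N$ such that, as $\tau\to\infty$,
$$\sum_w\max_i\big(\log|L_{iw}(y)|_w-\tau c_{iw}\big)\ge-\tau\Big(\frac1N\sum_v\sum_ic_{iv}+o(1)\Big)$$
uniformly for $y\in\Qb^N\setminus T$. The space $T$ belongs to a finite set that depends only on $\mathcal L$.
\end{Th}

In \cite{EF} the weights are normalized by $\sum_ic_{iv}=0$ and $\sum_v\max_ic_{iv}\le1$; the statement above follows by shifting and scaling them. Let us explain why the finite set does not depend on $k$. In \cite[Section 2]{EF}, $T$ is defined as the unique proper subspace that maximizes a certain slope and has least dimension subject to this. The slope and the dimension of a subspace $U$ are determined once we know which subsets of $\mathcal L$ are linearly independent on $U$. By uniqueness, $T$ is the only subspace with its own pattern of independent subsets, and there are finitely many patterns.

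\begin{Cor}\label{family}
Let $X\subset\Gm^n$ be a subvariety over $k$. Let $(\phi_i)_{i\in I}$ be a finite family of regular functions on $X$, defined over $k$, which spans a $\Qb$-vector space $W$ of dimension $N\ge2$. For each $v$ let $I_v\subset I$ index a basis of $W$, and let $c_{iv}$ $(i\in I_v)$ be real numbers, all zero for almost all $v$. Then there is a nonzero $\Phi\in W$, taken from a finite set that depends only on the family, such that
$$\sum_w\max_{i\in I_w}\big(\log|\phi_i(u)|_w-\tau c_{iw}\big)\ge-\tau\Big(\frac1N\sum_v\sum_{i\in I_v}c_{iv}+o(1)\Big)$$
uniformly for $u\in X(\Qb)$ with $\Phi(u)\ne0$. Here $I_w=I_v$ for $w\mid v$.
\end{Cor}

\begin{proof}
Regard the $\phi_i$ as linear forms on the dual of $W$, and let $y$ be evaluation at $u$. For each possible $T$ choose a nonzero $\Phi\in W$ that vanishes on $T$.
\end{proof}

\section{Diophantine Approximation}
In this section we prove the upper bound of Theorem \ref{main} and then construct points that attain it.

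\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f(0)\ne0$. Put $\Theta=(nd_1d_2\delta)^{1/2}$, and include the hypersurfaces $f=0$ and $g=0$ in $Z$. Off these, $\log\gcd(f(u),g(u))\le\min\{d_1,d_2\}h(u)+O(1)$. So we may assume that $4\Theta\le\min\{d_1,d_2\}$, which implies
\begin{equation}\label{small}
n\delta\le1/16,\qquad d\delta\le\Theta/8 .
\end{equation}

Let $l=\lceil(2nd_1d_2/\delta)^{1/2}\rceil$ and $m=d+l-1$. Consider the family of polynomials
$$x^af\quad(a\in M_{m-d_1}),\qquad x^ag\quad(a\in M_{m-d_2}).$$
Let $N_1,N_2,N_{12}$ be the cardinalities of $M_{m-d_1},M_{m-d_2},M_{m-d_1-d_2}$. Since $f$ and $g$ are coprime, every relation $pf+qg=0$ has the form $(p,q)=(-gq',fq')$. So the family spans a space $W$ of dimension $N=N_1+N_2-N_{12}$. Include in $Z$ the zeros of the finitely many $\Phi$ that Corollary \ref{family} attaches to this family on $X=\Gm^n$. They have degree at most $m$, and they do not depend on $\Gamma$.

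Take a sequence of points $u\in\Gamma_\delta\setminus Z$ with $\tau=h(u)\to\infty$, and pass to a subsequence as in Lemma \ref{limit}, with $k$ containing the coefficients of $f$ and $g$. It suffices to show that $\limsup\log\gcd(f(u),g(u))/\tau<4\Theta$.

Let $B$ be the set of exponents occurring in $f$. As $0\in B\subset M_{d_1}$, we have $0\le\sigma_B\le d_1\sigma$. For each $v$ choose a vertex $b_v$ of $\conv(B)$ with $\langle b_v,\omega_v\rangle=\sigma_B(\omega_v)$. At $v$ we select all the $x^af$, together with those $x^ag$ for which
$$a\notin b_v+M_{m-d_1-d_2}.$$
These are $N$ polynomials, and they form a basis of $W$. Indeed, a nontrivial relation among them would have $q=fq'$ with $q'\ne0$ and $\deg q'\le m-d_1-d_2$. Choose a linear functional that is maximized on $B$ only at $b_v$, and on the exponents of $q'$ only at one point $b'$. Then $x^{b_v+b'}$ occurs in $q$, although $x^{b_v+b'}g$ was not selected.

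Give $x^af$ the weight $\langle a,\omega_v\rangle+\sigma_B(\omega_v)$, and give $x^ag$ the weight $\langle a,\omega_v\rangle+d_2\sigma(\omega_v)$. The weights of the selected basis add up to
$$\langle a_0,\omega_v\rangle+(N_1-N_{12})\sigma_B(\omega_v)+(N_2-N_{12})d_2\sigma(\omega_v),$$
where $a_0$ does not depend on $v$. The difference $\#M_r-\#M_{r-1}=\frac n{r+n}\#M_r$ increases with $r\ge0$. Hence $N_1-N_{12}\le nd_2N_1/l$ and $N_2-N_{12}\le nd_1N_2/l$. Since $N\ge\max\{N_1,N_2\}$ and $\sum_v\omega_v=0$, we obtain
\begin{equation}\label{average}
\frac1N\sum_v\sum_{i\in I_v}c_{iv}\le\frac{2nd_1d_2}{l}(1+n\delta).
\end{equation}

We now estimate the left side in Corollary \ref{family}. Put
$$\kappa_w=-\log^-\max\{|f(u)|_w,|g(u)|_w\}.$$
We claim that
$$\log|f(u)|_w\le\tau\sigma_B(\omega_w)+d_1\sigma(\zeta_w)-\kappa_w+C_w,$$
where $C_w\ge0$ and $\sum_wC_w$ is bounded in terms of $f$ and $g$. If $\kappa_w>0$, the left side is at most $-\kappa_w$, and the other terms on the right are nonnegative. If $\kappa_w=0$, the claim follows from $\log|f(u)|_w\le\sigma_B(\ell_w(u))+C_w$. The same argument gives
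$$\log|g(u)|_w\le\tau d_2\sigma(\omega_w)+d_2\sigma(\zeta_w)-\kappa_w+C_w.$$
Also $\log|u^a|_w-\tau\langle a,\omega_w\rangle=\langle a,\zeta_w\rangle$. So every member of the family satisfies
$$\log|\phi_i(u)|_w-\tau c_{iw}\le m\sigma(\zeta_w)-\kappa_w+C_w .$$
Summing over $w$ and using Corollary \ref{family}, \eqref{average} and \eqref{small}, we get
$$\limsup\frac{\log\gcd(f(u),g(u))}{\tau}\le m\delta+\frac{2nd_1d_2}{l}(1+n\delta)\le\Big(\frac18+\sqrt2+\frac{17}{16}\sqrt2\Big)\Theta .$$
The right side is less than $4\Theta$.
\end{proof}

The next lemma is the source of our examples.

\begin{Lemma}\label{root}
Fix positive integers $q,c$, and let $P_c(X)=X^q(cX+1-c)$. For $N\ge1$ let $s$ be a root of $P_c(s)=2^{qN}$, and put $\tau=N\log2$. Then $cs$ is an algebraic integer whose conjugates are $O(2^{qN})$, and
$$h(s)=\frac{q\tau}{q+1}+O(1),\qquad h(s/2^N)=\frac{\tau}{q+1}+O(1).$$
If $F_1,F_2\in\Qb[X]$ are fixed and vanish at $1$, then $\log\gcd(F_1(s),F_2(s))\ge h(s)-O(1)$.
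\end{Lemma}

\begin{proof}
The first assertion is clear. As $P_c$ has degree $q+1$, we have $(q+1)h(s)=q\tau+O(1)$. From $(s/2^N)^{-q}=cs+1-c$ we get $qh(s/2^N)=h(s)+O(1)$. At every place with $|s-1|_w\le1$ we have $\log|F_i(s)|_w\le\log|s-1|_w+C_w$, where $C_w\ge0$ and $\sum_wC_w=O(1)$. Hence the logarithmic gcd is at least $h(s-1)-O(1)$.
\end{proof}

\begin{Lemma}\label{dense}
Suppose that $f,g$ have a common zero in $\Gm^n(\Qb)$, and let $\Gamma=(2^\Z)^n$. There is an integer $r_0=r_0(f,g)$ with the following property. Let $q,J$ be positive integers, and let
$$\delta>\frac1{q(q+1)J},\qquad\eta<\frac1{(q+1)J}.$$
Then the points $u\in\Gamma_\delta$ with $[\Q(u):\Q]\le r_0(q+1)$ and $\log\gcd(f(u),g(u))\ge\eta h(u)$, and with height above any given bound, are Zariski dense.
\end{Lemma}

\begin{proof}
Let $Y$ be a component of $\{f=g=0\}$ in $\Gm^n$. It has dimension $n-2$. After permuting the coordinates, its projection to $(x_3,\dots,x_n)$ is dominant. So for a Zariski dense set of rational values of $(y_3,\dots,y_n)$ there is a point $y\in Y$ of degree at most some $r_0$. Fix such a $y$ and an integer $c\ge1$. With $s$ as in Lemma \ref{root}, put
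$$u=y\cdot(2^{qJN},s,1,\dots,1),\qquad\gamma=(2^{qJN},2^N,1,\dots,1).$$
Since $2^{qJN}=P_c(s)^J$ and $P_c(1)=1$, the values $f(u)$ and $g(u)$ are fixed polynomials in $s$ that vanish at $1$. By Lemma \ref{root},
$$h(u)=qJ\tau+O(1),\qquad h(u/\gamma)=\frac\tau{q+1}+O(1),$$
and $\log\gcd(f(u),g(u))\ge q\tau/(q+1)-O(1)$. So $u$ has the required properties for all large $N$.

The closure of these points contains the translate by $y$ of the curve $x_1=P_c(x_2)^J$ in $\Gm^2\times\{1\}$. These curves are distinct for distinct $c$, so the closure contains $y\cdot(\Gm^2\times\{1\})$. Varying $y$, we obtain all of $\Gm^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
For (a), apply Lemma \ref{dense} with $J=1$ and $q=\lceil\delta^{-1/2}\rceil$. Then $q(q+1)>1/\delta$ and $q+1<3\delta^{-1/2}$.

For (b), let $q=\lceil(d_1/d_2\delta)^{1/2}\rceil$, take $N$ divisible by $d_1d_2$, and put
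$$u=(2^{qN/d_1},s^{1/d_2},c_3,\dots,c_n),\qquad\gamma=(2^{qN/d_1},2^{N/d_2},1,\dots,1),$$
with fixed positive integers $c_i$. Then $f(u)=P_c(s)-1$ and $g(u)=s-1$. By Lemma \ref{root} and $d_1\le d_2$, we have $h(u)=q\tau/d_1+O(1)$. As $N\to\infty$, the same lemma gives
$$\frac{h(u/\gamma)}{h(u)}\to\frac{d_1}{q(q+1)d_2}<\delta,\qquad\liminf\frac{\log\gcd(f(u),g(u))}{h(u)}\ge\frac{d_1}{q+1}>\frac13(d_1d_2\delta)^{1/2}.$$
The images of these points under the isogeny $(x_1^{d_1},x_2^{d_2},x_3,\dots,x_n)$ are dense, as in Lemma \ref{dense}. Hence so are the points themselves.
\end{proof}

\section{The exceptional set}
In this section we prove Theorem \ref{inverse}. The letter $C$ denotes constants that depend only on $n$ and $d$.

First note that $R_\lambda\ne0$. The substitution $x\mapsto t^\lambda x$ is an automorphism of $\Qb[x^{\pm1},t^{\pm1}]$, so the two polynomials in Definition \ref{res} are coprime in $\Qb(x)[t^{\pm1}]$. By the choice of $\alpha$ and $\beta$, their constant terms do not both vanish, and neither do their coefficients of $t^{\beta-\alpha}$. Note also that $A$ has at least two elements, so $\alpha<\beta$ for some coordinate vector $\lambda$. That $Z_\lambda$ contains all common zeros of $f$ and $g$ in $\Gm^n$.

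\begin{Rem}\label{necessary}
Let $u\in Z_\lambda$, and suppose that $f,g$ do not both vanish identically on the coset $\{t^\lambda u\}$. Then $(f:g)$ has degree less than $\beta-\alpha$ on this coset, while $h_A(t^\lambda u)=(\beta-\alpha)h(t)+O(1)$. Hence
$$\Delta(t^\lambda u)\ge h(t)-O(1)\ge\frac{h(t^\lambda u)}{2\|\lambda\|_\infty}-O(1).$$
For $t=2^N$ with $N$ large, these points lie in $\Gamma_\delta$ with $\Gamma=(2^\Z)^n$, for any given $\delta$. When $f=x_1-1$ and $g=x_2-1$ in two variables, $\Delta$ and $\log\gcd$ differ by $O(1)$, and $Z_{(p,q)}$ is the curve $x_1^q=x_2^p$ for coprime $p,q$. So all primitive $\lambda$ up to a size of order $1/\epsilon$ are needed in Corollary \ref{invcor}.
\end{Rem}

We begin with an inequality of Liouville type. It shows that $\Delta$ is small at points that are close to a one-parameter subgroup.

\begin{Lemma}\label{liouville}
Let $\mathcal F\supset\Qb$ be a field with a product formula, whose absolute values are nonarchimedean and trivial on $\Qb$. Let $x\in\Gm^n(\mathcal F)$ satisfy $R_\lambda(x)\ne0$ and $(f(x),g(x))\ne(0,0)$. Then
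$$h_A(x)-h(f(x):g(x))\le C\|\lambda\|\sum_v\|\ell_v(x)^\perp\|,$$
where $\perp$ denotes orthogonal projection onto the hyperplane $\lambda^\perp$.
\end{Lemma}

\begin{proof}
Write $\ell_v(x)=s_v\lambda+\ell_v^\perp$, so that $\sum_vs_v=0$. Put $D=\beta-\alpha\le2d\|\lambda\|$. If $D=0$, then $\sigma_A(\ell_v(x))\le s_v\alpha+d\|\ell_v^\perp\|$, and the lemma follows by summing. So let $D>0$.

Give the monomial $x^a$ the weight $\langle a,\lambda\rangle$, and give $t$ the weight $-1$. The two polynomials $F_1,F_2$ of Definition \ref{res} are homogeneous of weight $\alpha$. The Sylvester determinant $R_\lambda$ is therefore homogeneous, say of weight $\rho$. For $i=0$ and $i=2D-1$, Cramer's rule gives identities
$$t^iR_\lambda=pF_1+qF_2,$$
where $p,q$ have degree less than $D$ in $t$ and total degree at most $2Dd$ in $x$. We may take $p,q$ homogeneous of weight $\rho-i-\alpha$. Setting $t=1$, we obtain
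$$R_\lambda=p_+f+q_+g=p_-f+q_-g,$$
where the monomials of $p_+,q_+$ have weight at most $\rho-\beta$, and those of $p_-,q_-$ have weight at least $\rho-\alpha$.

If $s_v\ge0$, then
$$\sigma_A(\ell_v(x))\le s_v\beta+d\|\ell_v^\perp\|,\qquad\log\max\{|p_+(x)|_v,|q_+(x)|_v\}\le s_v(\rho-\beta)+2Dd\|\ell_v^\perp\|.$$
If $s_v\le0$, the same holds with $\alpha,p_-,q_-$ in place of $\beta,p_+,q_+$. In both cases
$$\log|R_\lambda(x)|_v\le\log\max\{|f(x)|_v,|g(x)|_v\}-\sigma_A(\ell_v(x))+s_v\rho+(2D+1)d\|\ell_v^\perp\|.$$
Now sum over $v$.
\end{proof}

Fix $Q$, and let $X\subset\Gm^n$ be an irreducible subvariety over $\Qb$, of dimension $e\ge1$. We assume that $X$ is contained in no $Z_\lambda$ with $0<\|\lambda\|_\infty\le Q$. In particular, $f$ and $g$ do not both vanish on $X$. For $r\ge1$ and $j\ge0$ consider the family of functions on $X$
$$\mathcal B_{r,j}:\qquad x^af^ig^{j-i}\qquad(a\in M_r,\ 0\le i\le j).$$
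Let $W_{r,j}$ be its span, and $N_{r,j}=\dim W_{r,j}$. To each basis of $W_{r,j}$ chosen from the family we attach the vector $-\sum a$, summed over the members of the basis. Let $P_{r,j}\subset\R^n$ be the convex hull of these vectors. Then
\begin{equation}\label{dims}
N_{r,0}\le N_{r,j}\le N_{r+jd,0},\qquad N_{r,0}\sim\frac{\deg X}{e!}\,r^e\quad(r\to\infty),
\end{equation}
where $\deg X$ is the degree of the closure of $X$ in $\PP^n$.

\begin{Lemma}\label{inclusion}
For some $b\in\Z^n$ we have $P_{r,j}\subset b+jN_{r,j}\conv(A)+P_{r+jd,0}$.
\end{Lemma}

\begin{proof}
Fix monomials that form a basis of $W_{r+jd,0}/W_{r,j}$, and let $b$ be the sum of their exponents. Together with any basis of $W_{r,j}$ taken from $\mathcal B_{r,j}$, they form a basis of $W_{r+jd,0}$. Each $x^af^ig^{j-i}$ is a combination of monomials $x^{a+a'}$ with $a'\in j\conv(A)$. Since the determinant is multilinear, we can replace each one by one of these monomials and still have a basis. Hence $-\sum(a+a')-b\in P_{r+jd,0}$.
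\end{proof}

The next lemma says that this inclusion is almost tight in every direction that almost preserves $X$. Its constant does not depend on $X$.

\begin{Lemma}\label{width}
For every $\mu\in\R^n$ the limit $\theta(\mu)=\lim_{r\to\infty}\wdt_{P_{r,0}}(\mu)/(rN_{r,0})$ exists, and
$$\liminf_{j\to\infty}\frac{\wdt_{P_{jQ,j}}(\mu)}{jN_{jQ,j}}\ge\wdt_A(\mu)-C\big(Q^{-1/(n-1)}\|\mu\|+Q\,\theta(\mu)\big).$$
\end{Lemma}

\begin{proof}
The two quotients are seminorms in $\mu$, bounded by $2\|\mu\|$ and $2Q\|\mu\|$. By homogeneity and equicontinuity, we may assume that $\mu\in\Z^n\setminus\{0\}$.

Let $t$ be a new variable, and put $z=t^\mu x$. Choose a smooth projective model $\mathcal X$ of $X\times\Gm$ on which $(1:t)$, $(1:z)$ and $(f(x):g(x))$ define morphisms to projective spaces. Let $T,H,F$ be the pullbacks of the hyperplane classes. They are nef, $T^2=0$, and $H^eT=\deg X$.

\smallskip
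\emph{Step 1: the widths are intersection numbers.} Let $(r,i)$ be $(1,0)$ or $(Q,1)$, and put $L=rH+iF$. We claim that
\begin{equation}\label{mumford}
\wdt_{P_{jr,ji}}(\mu)=\frac{L^{e+1}}{(e+1)!}\,j^{e+1}+O(j^e).
\end{equation}
Give a member $\phi$ of one of our families, with exponent $a$, the weight $c(\phi)=\langle a,\mu\rangle$. Fix an integer $K\ge r\wdt_{M_1}(\mu)$; note that $K\ge1$. The functions $t^{c(\phi)+l}\phi$, for $\phi\in\mathcal B_{r,i}$ and $0\le l\le K$, define a morphism from $\mathcal X$ with hyperplane class $L+KT$. It is birational onto its image, since $t,z_1,\dots,z_n$ occur among the ratios of these functions. Let $U_j$ be the span of their $j$-fold products. The Hilbert polynomials of the image, and of the image of a general fibre of $t$, give
$$\dim U_j=\frac{L^{e+1}+(e+1)KL^eT}{(e+1)!}\,j^{e+1}+O(j^e),\qquad N_{jr,ji}=\frac{L^eT}{e!}\,j^e+O(j^{e-1}).$$

The space $U_j$ is graded by the power of $t$. Its part of degree $p$ is $t^p$ times the span of those $\phi\in\mathcal B_{jr,ji}$ with $p-jK\le c(\phi)\le p$. Choose bases $I^-$ and $I^+$ greedily from $\mathcal B_{jr,ji}$, in order of increasing and of decreasing weight respectively. They have the least and the greatest total weight. All weights lie in an interval of length at most $jK$, so for each $p$ at least one of the two conditions on $c(\phi)$ is vacuous. The part of degree $p$ therefore has dimension
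$$\#\{\phi\in I^-:c(\phi)\le p\}-\#\{\phi\in I^+:c(\phi)<p-jK\}.$$
Summing over $p$ gives $\dim U_j=\wdt_{P_{jr,ji}}(\mu)+(jK+1)N_{jr,ji}$. This proves \eqref{mumford}.

From \eqref{mumford} and \eqref{dims} we deduce that $\theta(\mu)=H^{e+1}/((e+1)\deg X)$. Since $(QH+F)^{e+1}\ge(e+1)Q^eH^eF$, we also deduce that
\begin{equation}\label{step1}
\liminf_{j\to\infty}\frac{\wdt_{P_{jQ,j}}(\mu)}{jN_{jQ,j}}\ge\Big(1+\frac dQ\Big)^{-e}\frac{H^eF}{\deg X}.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $H^eF$.} We may assume that $|\mu_1|=\|\mu\|_\infty$. By Dirichlet's theorem there is an integer $1\le\lambda_1\le Q$ such that each $\lambda_1\mu_i/\mu_1$ is within $Q^{-1/(n-1)}$ of a nearest integer $\lambda_i$. Then $0<\|\lambda\|_\infty\le Q$. Computing the area of the parallelogram on $\lambda$ and $\mu$ in two ways, we get
$$\|\lambda\|\,\|\mu^\perp\|=\|\mu\|\operatorname{dist}(\lambda,\R\mu)\le\sqrt n\,Q^{-1/(n-1)}\|\mu\|.$$

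For each prime divisor $E$ of $\mathcal X$ put $\log|\phi|_E=-\ord_E(\phi)\,(E\cdot H^e)$. These absolute values on the function field of $\mathcal X$ satisfy the product formula, and
$$h(t)=\deg X,\qquad h(z)=H^{e+1},\qquad h(f(x):g(x))=H^eF .$$
As $x=t^{-\mu}z$, the inequalities \eqref{basic} give
$$h_A(x)\ge\wdt_A(\mu)h(t)-nd\,h(z),\qquad\sum_E\|\ell_E(x)^\perp\|\le2\|\mu^\perp\|h(t)+2nh(z).$$
We have $R_\lambda(x)\ne0$ because $X\not\subset Z_\lambda$. So Lemma \ref{liouville} yields
$$\frac{H^eF}{\deg X}\ge\wdt_A(\mu)-C\big(Q^{-1/(n-1)}\|\mu\|+Q\,\theta(\mu)\big).$$
Insert this in \eqref{step1}. The factor $(1+d/Q)^{-e}$ lies between $1-nd/Q$ and $1$. It costs at most $C\|\mu\|/Q$, which is absorbed because $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Take a sequence of points $u\in\Gamma_\delta$ with $\tau=h(u)\to\infty$ that avoid the sets $Z_\lambda$ with $0<\|\lambda\|_\infty\le Q$. It suffices to find a subsequence along which $\limsup\Delta(u)/\tau\le C(Q^{-1/(n-1)}+Q\delta)$.

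Let $X$ be a minimal closed subset of $\Gm^n$ that contains infinitely many terms, and keep only those terms. Then $X$ is irreducible, of positive dimension, and contained in none of these $Z_\lambda$. Each proper closed subset of $X$ contains only finitely many terms. Enlarge $k$ so that $X,f,g$ are defined over it. Pass to a subsequence as in Lemma \ref{limit}, along which $h(f(u):g(u))/\tau$ also tends to a limit $\varphi$. Since $\sigma_A\le d\sigma$,
\begin{equation}\label{defect}
\limsup\frac{\Delta(u)}\tau\le\sum_v\sigma_A(\omega_v)-\varphi+d\delta .
\end{equation}

Apply Corollary \ref{family} to $\mathcal B_{r,j}$, with the weights $\langle a,\omega_v\rangle$ and a basis of least total weight at each $v$. That total weight is $-\sigma_{P_{r,j}}(\omega_v)$. The function $\Phi$ vanishes at only finitely many terms. The summand at $w$ on the left side of the corollary is at most $r\sigma(\zeta_w)+j\log\max\{|f(u)|_w,|g(u)|_w\}$. Hence
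\begin{equation}\label{key}
\sum_v\sigma_{P_{r,j}}(\omega_v)\le N_{r,j}(r\delta+j\varphi)\qquad(r\ge1,\ j\ge0).
\end{equation}

Because $\sum_v\omega_v=0$, the sum $\sum_v\sigma_P(\omega_v)$ is unchanged when a convex body $P$ is translated; in particular it is nonnegative. If the centroid of $P$ is the origin, then $-P\subset nP$ by the classical inequality of Minkowski and Radon, so $\wdt_P\le(n+1)\sigma_P$. Thus \eqref{key} with $j=0$ gives
\begin{equation}\label{invariant}
\sum_v\theta(\omega_v)\le(n+1)\delta .
\end{equation}

Now put $N=N_{jQ,j}$, $P=P_{jQ,j}$ and $P'=b+jN\conv(A)+P_{j(Q+d),0}$, with $b$ as in Lemma \ref{inclusion}. Since $P\subset P'$, we have
$$\sigma_{P'}(\omega_v)-\sigma_P(\omega_v)\le\wdt_{P'}(\omega_v)-\wdt_P(\omega_v).$$
Sum this over $v$ and divide by $jN$. Using \eqref{key} and $\sum_v\sigma_{P'}(\omega_v)\ge jN\sum_v\sigma_A(\omega_v)$, we find
$$\sum_v\sigma_A(\omega_v)-\varphi-Q\delta\le\sum_v\Big(\wdt_A(\omega_v)-\frac{\wdt_P(\omega_v)}{jN}+\frac{\wdt_{P_{j(Q+d),0}}(\omega_v)}{jN}\Big).$$
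Let $j\to\infty$. By \eqref{dims}, the last quotient has upper limit at most
$$(Q+d)(1+d/Q)^e\,\theta(\omega_v)\le CQ\,\theta(\omega_v).$$
Lemma \ref{width} controls the first two terms. Therefore
$$\sum_v\sigma_A(\omega_v)-\varphi\le Q\delta+C\sum_v\big(Q^{-1/(n-1)}\|\omega_v\|+Q\,\theta(\omega_v)\big).$$
Finally, $\sum_v\|\omega_v\|\le2n\sum_v\sigma(\omega_v)\le2n(n+1)$. Together with \eqref{invariant} and \eqref{defect}, this proves the theorem.
\end{proof}

\section{Points of bounded degree}
We now prove Theorem \ref{degree}. For a number field $E$ put $\mathfrak d(E)=\log|\operatorname{disc}E|/[E:\Q]$. We write $N_S$ for the counting function outside $S$, and $N_S^{(1)}\le N_S+O(1)$ for its truncation.

\begin{Conj}[Vojta {\cite[Conjecture 2.3]{Vo}}]\label{vojta}
Let $V$ be a smooth projective variety over $k$, $B$ a reduced normal crossings divisor on $V$, and $L$ a big divisor. For $r\ge1$ and $\epsilon>0$,
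$$h_{K_V+B}(P)\le N_S^{(1)}(B,P)+\mathfrak d(k(P))+\epsilon h_L(P)+O(1)$$
for all $P\in V(\Qb)$ with $[k(P):k]\le r$, outside a proper Zariski closed set.
\end{Conj}

This is the statement announced in \cite[Theorem A]{OAI}, as quoted in \cite[Theorem 2.2]{JOP}. We have not checked that proof, and so we keep the statement as a hypothesis. For algebraic points, $h_{\bar S}$ is defined by summing over the places that do not lie above $S$.

\begin{Lemma}\label{linear}
Assume Conjecture \ref{vojta}, and let $f,g$ have coefficients in $k$, with $f(0)\ne0$. For $r\ge1$ and $\epsilon>0$,
$$\log\gcd(f(u),g(u))\le d_1\big(h_{\bar S}(u)+\mathfrak d(k(u))\big)+\epsilon h(u)+O(1)$$
for all $u$ with $[k(u):k]\le r$, outside a proper Zariski closed set.
\end{Lemma}

\begin{proof}
Choose a smooth projective model $V$ of $\Gm^n$ on which $(1:x)$, $(1:x^{-1})$, $(f:g)$ and $(1:f:g)$ are morphisms. We also require that the reduced divisor $B$ of zeros and poles of the $x_i$ has normal crossings. Then $N_S(B,u)\le h_{\bar S}(u)+O(1)$. Moreover $\log\gcd(f(u),g(u))=h_G(u)+O(1)$, where $G$ is the divisor with
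$$\ord_EG=\max\{0,\min\{\ord_Ef,\ord_Eg\}\}.$$
Let $K_V$ be the divisor of $\bigwedge_idx_i/x_i$. It suffices to prove the inequality of divisors $G\le d_1(K_V+B)$, and to apply the conjecture with $L$ the pullback of a hyperplane under $(1:x)$.

Let $E$ be a prime divisor, with local parameters $y_1,\dots,y_n$ such that $E=\{y_1=0\}$. Express the forms $dx_i/x_i$ in the basis $dy_1/y_1,dy_2,\dots,dy_n$. The resulting matrix has entries in the local ring of $E$. Let $a_1\le\dots\le a_n$ be the orders of its elementary divisors. Their sum is $\ord_EK_V+1$. Each operator $x_i\partial/\partial x_i$ lowers $\ord_E$ by at most $a_n$. With $\mathcal D=\sum_ix_i\partial/\partial x_i$ we have
$$\prod_{l=1}^{d_1}(1-\mathcal D/l)\,f=f(0)\ne0,$$
and so $\ord_Ef\le d_1a_n$. This proves the inequality at $E$ when $E\subset B$.

If $E\not\subset B$, then $\ord_EK_V\ge0$, and we may assume that $\ord_EG>0$. The image of $E$ in $\Gm^n$ then lies in $\{f=g=0\}$ and has dimension at most $n-2$. Modulo $y_1$, our matrix describes the restrictions of the forms $dx_i/x_i$ to $E$, so it has rank at most $n-2$. Hence $a_{n-1}\ge1$ and $a_n\le\ord_EK_V$, as required.
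\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The inequality in (a) is the case $r=1$ of Lemma \ref{linear}, combined with Northcott's theorem. To see that $d_1$ cannot be lowered, take $k=\Q$, $S=\{2,\infty\}$, $f=(x_1-1)^{d_1}$ and $g=(x_2-1)^{d_1}$. Fix $J\ge2$, and consider the points
$$u=\big(2^{JN},\,1+c(2^N-1),\,c_3,\dots,c_n\big)$$
with positive integers $c,c_i$. As $N\to\infty$, we have $h_{\bar S}(u)\le h(u)/J+O(1)$ and $\log\gcd(f(u),g(u))\ge d_1h(u)/J-O(1)$. These points are Zariski dense, as in Lemma \ref{dense}.

For (b), Theorem \ref{main} and Northcott's theorem give $\eta(\delta,r)\ll\delta^{1/2}$. Choose $S$ so that $\Gamma\subset(\mathcal O_{k,S}^*)^n$, and write $u=\gamma z$ with $h(z)\le\delta h(u)$. Then $h_{\bar S}(u)=h_{\bar S}(z)\le(n+1)h(z)$ and $k(u)=k(z)$. Silverman's discriminant bound \cite[Theorem 2]{Si84} gives $\mathfrak d(k(z))\le(2r-2)h(z)+O(1)$ when $[k(z):k]\le r$. By Lemma \ref{linear},
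$$\eta(\delta,r)\le d_1(2r+n-1)\delta .$$

The lower bound is unconditional. Let $r\ge2r_0$, with $r_0$ as in Lemma \ref{dense}, and apply that lemma with
$$q=\min\big\{\lfloor r/r_0\rfloor-1,\ \lfloor\delta^{-1/2}\rfloor\big\},\qquad J=\Big\lfloor\frac1{q(q+1)\delta}\Big\rfloor+1 .$$
Since $q^2\delta\le1$, we have $J\le2/(q^2\delta)$. Hence
$$\eta(\delta,r)\ge\frac1{(q+1)J}\ge\frac{q\delta}4\gg\min\{r\delta,\ \delta^{1/2}\}.\qedhere$$
\end{proof}

\begin{thebibliography}{BCZ03}

\bibitem[BM88]{BM} D. Bayer and I. Morrison, \emph{Standard bases and geometric invariant theory I. Initial ideals and state polytopes}, J. Symbolic Comput. \textbf{6} (1988), 209--217.

\bibitem[BCZ03]{BCZ} Y. Bugeaud, P. Corvaja, and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[CZ03]{CZ} P. Corvaja and U. Zannier, \emph{On the greatest prime factor of $(ab+1)(ac+1)$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1705--1709.

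\bibitem[CZ05]{CZ1} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[Eve02]{Ev} J.-H. Evertse, \emph{Points on subvarieties of tori}, A panorama of number theory or the view from Baker's garden, Cambridge Univ. Press, 2002, 214--230.

\bibitem[EF02]{EF02} J.-H. Evertse and R. G. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002), no. 25, 1295--1330.

\bibitem[EF13]{EF} J.-H. Evertse and R. G. Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. (2) \textbf{177} (2013), 513--590.

\bibitem[ES02]{ES} J.-H. Evertse and H. P. Schlickewei, \emph{A quantitative version of the Absolute Subspace Theorem}, J. Reine Angew. Math. \textbf{548} (2002), 21--127.

\bibitem[FW94]{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

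\bibitem[GW20]{GW} N. Grieve and J. T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

\bibitem[HL03]{HL} S. Hern\'andez and F. Luca, \emph{On the largest prime factor of $(ab+1)(ac+1)(bc+1)$}, Bol. Soc. Mat. Mexicana (3) \textbf{9} (2003), 235--244.

\bibitem[JOP26]{JOP} K. Jeong, G. Oh, and J. Park, \emph{Counting elliptic curves over $\Q$ by conductor}, arXiv:2612.24983.

\bibitem[Lev19]{Le} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem[Luc05]{Lu} F. Luca, \emph{On the greatest common divisor of $u-1$ and $v-1$ with $u$ and $v$ near $S$-units}, Monatsh. Math. \textbf{146} (2005), 239--256.

\bibitem[Mum77]{Mu} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

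\bibitem[Nou26]{No} A. Noubissie, \emph{On quantitative aspects of ideal membership certificate and GCD inequality for polynomials evaluated at almost units}, arXiv:2611.11341.

\bibitem[Ope26]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026.

\bibitem[Sil84]{Si84} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem[Sil05]{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem[Voj98]{Vo} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. (1998), no. 21, 1103--1116.

\bibitem[WY21]{WY} J. T.-Y. Wang and Y. Yasufuku, \emph{Greatest common divisors of integral points of numerically equivalent divisors}, Algebra Number Theory \textbf{15} (2021), 287--305.

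\bibitem[Xia21]{Xi} Z. Xiao, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, arXiv:2110.01751.

\end{thebibliography}

\end{document}
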